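\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\cost}{cost}

\title[Normal subgroups of $L^1$ full groups]{Commutators, involutions, and normal subgroups of $L^1$ full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the normal subgroups, closed or not, of the $L^1$ full group of an aperiodic measure preserving transformation. The main step is to identify the commutator subgroup. It is the common kernel of two homomorphisms: a signature, and a flux measured at all scales. The elements of trivial flux are exactly the products of involutions, and four involutions always suffice. It follows that the derived $L^1$ full group of an ergodic transformation, although topologically simple, is not perfect, is not generated by involutions, and does not have the automatic continuity property. The first two conclusions hold for every free action of a finitely generated group with infinite abelianization.
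\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an aperiodic measure preserving bijection of a standard probability space $(X,\mu)$. Let $[T]$ denote its full group, that is, the group of measurable bijections of the form $Ux=T^{c_U(x)}x$, with $c_U\colon X\to\Z$. If $T$ is ergodic, then $[T]$ is simple (\cite{eigen}), each of its elements is a product of three involutions (\cite{ryzhikov}), and every homomorphism from $[T]$ to a separable group is continuous (\cite{KT}). If instead $T$ is a minimal homeomorphism of the Cantor set and $c_U$ is required to be continuous, one obtains the topological full group. This group maps onto $\Z$ by the index map of Giordano, Putnam, and Skau (\cite{GPS}). Matui constructed a second homomorphism, the signature, and proved that the commutator subgroup consists of the elements of trivial index and signature, and that it is simple (\cite{matui}).

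The measurable counterpart of the topological full group is the \emph{$L^1$ full group}
\[
[T]_1=\Big\{U\in[T]:\|U\|:=\int_X|c_U|\,d\mu<\infty\Big\},
\]
introduced by Le Ma\^{\i}tre in \cite{LM1} and studied further in \cite{LM2,LMS}. It is a Polish group under the metric $\|UV^{-1}\|$. For ergodic $T$, its isomorphism class as an abstract group determines $T$ up to flip conjugacy. Let $D$ denote the commutator subgroup of $[T]_1$. The closure $\overline D$ is called the \emph{derived $L^1$ full group}. For ergodic $T$, it is shown in \cite{LM1} that $\overline D$ is the kernel of the index map $U\mapsto\int c_U\,d\mu$, that it is topologically generated by involutions, and that it is topologically simple. Le Ma\^{\i}tre also observed, using sets with non-integrable escape time, that $\overline D$ is not simple.

These results leave aside the algebraic side of the analogy with Matui's theorem. Is $D$ closed? Is $\overline D$ perfect, or generated by its involutions? What are the normal subgroups of $[T]_1$? To our knowledge these questions have remained open. We answer them here.

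Let us order each orbit by declaring that $x<Tx$. For $U\in[T]_1$ and $k\geq0$, define the \emph{flux of $U$ at scale $2^k$} by
\begin{multline*}
F_k^U(x)=\#\{y:y\leq x<Uy,\ |c_U(y)|\leq 2^k\}\\
-\#\{y:Uy\leq x<y,\ |c_U(y)|\leq 2^k\}.
\end{multline*}
Let $\Phi(U)$ denote the class of $(F_k^U)_{k\geq 0}$ in the group of all sequences in $L^1(X,\Z)$ modulo the norm summable ones. Let $H^1(T,\Z/2)$ denote the group of measurable maps $X\to\Z/2$ modulo those of the form $g+g\circ T^{-1}$. The \emph{signature} $\sgn(U)\in H^1(T,\Z/2)$ is the class of the function
\[
x\mapsto\#\{y:y>x,\ Uy<Ux\}\pmod 2.
\]
We will see that $\Phi$ and $\sgn$ are homomorphisms. Set $\theta=(\Phi,\sgn)$.

\begin{theoremA}\label{mainA}
Let $T$ be aperiodic and let $U\in[T]_1$.
\begin{enumerate}[(i)]
\item $U$ is a product of involutions of $[T]_1$ if and only if $\sum_k\|F_k^U\|_1<\infty$. In this case it is a product of four involutions.
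\item $U\in D$ if and only if $\sum_k\|F_k^U\|_1<\infty$ and $\sgn(U)=0$.
\item The map $\theta$ induces an isomorphism $[T]_1/D\cong\Phi([T]_1)\oplus H^1(T,\Z/2)$.
\end{enumerate}
\end{theoremA}

The signature is modeled on Matui's. The flux has no counterpart for topological full groups beyond the index. Its closest relatives are the conditions on truncated sums in Davis's description of the rearrangements of $H^1$ functions (\cite{davis}) and in Kalton's description of the commutators of trace class operators (\cite{kalton}).

By an \emph{invariant ideal} we mean a nonempty family of measurable subsets of $X$, taken modulo null sets, that is closed under subsets, finite unions, and the action of $[T]_1$. For example, if $B$ meets almost every orbit, then the sets on which the distance to $B$ along the orbits is integrable form an invariant ideal. Write $\supp U=\{x:Ux\neq x\}$.

\begin{theoremA}\label{mainB}
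Let $T$ be aperiodic. The normal subgroups of $[T]_1$ are exactly the sets
\[
\{U\in[T]_1:\supp U\in\I,\ \theta(U)\in\Lambda\},
\]
where $\I$ is an invariant ideal and $\Lambda$ is a subgroup of $\theta([T]_1)$. Moreover, every subgroup of $[T]_1$ normalized by $D$ is of this form. This includes all normal subgroups of $D$ and of $\overline D$.
\end{theoremA}

The passage from Theorem \ref{mainA} to Theorem \ref{mainB} uses Higman's double commutator argument (\cite{higman}) and finite symmetric groups embedded in full groups, as in \cite{matui,nekrashevych}.

Neither $\Phi$ nor $\sgn$ vanishes on $\overline D$. For the flux, the argument applies to the $L^1$ full groups of many other actions, whose definition is recalled in Section \ref{secderived}.

\begin{theoremA}\label{mainC}
\begin{enumerate}[(i)]
\item Let $\Gamma$ be a finitely generated group with infinite abelianization, acting freely on $(X,\mu)$ and preserving $\mu$. Inside the derived $L^1$ full group of the action, the products of commutators and elements of finite order form a meager set. In particular, this group is neither perfect nor generated by involutions.
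\item If $T$ is ergodic, then the signature maps $\overline D$ onto an uncountable group of exponent $2$. In particular, $\overline D$ has a discontinuous homomorphism onto $\Z/2$.
\end{enumerate}
\end{theoremA}

\section{Preliminaries}

Throughout, $T$ is aperiodic and $G=[T]_1$. Sets and maps are Borel, and null sets are disregarded. The identity counts as an involution. If $y=T^nx$ we write $y-x=n$. We will often use, without comment, that
\[
\int_X\sum_y\phi(x,y)\,d\mu(x)=\int_X\sum_x\phi(x,y)\,d\mu(y)
\]
for a nonnegative function $\phi$ on pairs of points in the same orbit. We also use that a Borel graph of bounded degree has a Borel proper coloring with finitely many colors, and a Borel maximal independent set (\cite[Section 4]{KST}).

Let us call $f\colon A\to X$ an \emph{integrable injection} if it is injective, $f(x)$ lies in the orbit of $x$ for all $x\in A$, and $\int_A|f(x)-x|\,d\mu<\infty$. Such a map preserves the measure. By Kac's formula, the first return map $T_A\colon A\to A$ is an integrable injection for every set $A$.

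Suppose that $g_1,\ldots,g_r\colon P\to X$ are integrable injections with pairwise disjoint ranges. A permutation $\pi\in S_r$ then defines an element of $G$, which sends $g_i(x)$ to $g_{\pi(i)}(x)$ for $x\in P$ and fixes all other points. This gives a homomorphism $S_r\to G$. We denote the images of transpositions and $3$-cycles by $(g_i\ g_j)_P$ and $(g_i\ g_j\ g_l)_P$. Every involution $\sigma\in G$ equals $(\id\ \sigma)_A$, where $A=\{x:x<\sigma x\}$. Every $U\in G$ with $U^3=1$ equals $(\id\ U\ U^2)_A$, where $A$ consists of the least points of the nontrivial $U$-orbits.

\begin{lemma}\label{patterns}
Let $f_1,\ldots,f_m\colon A\to X$ be integrable injections. There is a finite partition of $A$ such that, for each piece $P$ and all $i,j$, either $f_i=f_j$ on $P$ or $f_i(P)\cap f_j(P)=\varnothing$.
\end{lemma}

\begin{proof}
Join two distinct points $x,y\in A$ if $f_i(x)=f_j(y)$ for some $i,j$. This graph has degree at most $m^2$. Partition $A$ according to a finite proper coloring, and refine the partition according to the value of $\{(i,j):f_i(x)=f_j(x)\}$.
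\end{proof}

Thus, on each piece the permutations of the distinct maps among the $f_i|_P$ give a copy of a symmetric group in $G$. In particular, invariant ideals are closed under taking images by integrable injections: apply the lemma to $\id$ and $f$.

\begin{lemma}\label{markers}
There exist sets $X=Y_0\supseteq Y_1\supseteq\cdots$ such that $Y_k$ is unbounded in both directions in every orbit, and consecutive points of $Y_k$ are at distance between $2^k$ and $2^{k+2}$.
\end{lemma}

\begin{proof}
Let $Y_k$ be a maximal subset of $Y_{k-1}$ in which distinct points of the same orbit are at distance at least $2^k$. Every point of $Y_{k-1}$ is at distance less than $2^k$ from $Y_k$. By induction, every point of $X$ is at distance less than $2^{k+1}$ from $Y_k$.
\end{proof}

We fix these sets. A \emph{$k$-block} is an interval $(y',y]$, where $y'<y$ are consecutive points of $Y_k$. Each $(k+1)$-block is a union of $k$-blocks.

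A cycle is a product of two reflections, but these may move points much further than the cycle does. The next lemma shows that, in an ultrametric space, a third involution removes this loss. For a permutation $\pi$ of a finite metric space $(E,d)$, let $\cost(\pi)=\sum_{x\in E}d(x,\pi x)$.

\begin{lemma}\label{chords}
Let $R$ be a cyclic permutation of a finite ultrametric space $(E,d)$. Then $R$ is a product of three involutions of $E$, each of cost at most $3\cost(R)$.
\end{lemma}

\begin{proof}
Write $E=\{x_0,\ldots,x_{n-1}\}$, with $Rx_i=x_{i+1}$ and $x_n=x_0$. Set $d_i=d(x_i,x_{i+1})$. For a nonempty interval of integers $J=[a,b)\subseteq[0,n)$, define
\[
\ell(J)=\max_{i\in J}d_i,\qquad M(J)=\{a,b-1\}\cup\{i\in J:d_i=\ell(J)\}.
\]
By the ultrametric inequality, $\{x_a,\ldots,x_b\}$ has diameter at most $\ell(J)$. Also,
\begin{equation}\label{charge}
|M(J)|\,\ell(J)\leq3\sum_{i\in M(J)}d_i.
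\end{equation}
Call the maximal subintervals of $J\setminus M(J)$ the children of $J$. Let $\mathcal J$ consist of $[0,n)$ and all its descendants. The sets $M(J)$, for $J\in\mathcal J$, partition $[0,n)$.

If $[a',b')$ is a child of $[a,b)$, then $a<a'<b'<b$. If $[a'',b'')$ is another child further to the right, then $b'<a''$. Hence, as $[a,b)$ ranges over $\mathcal J\setminus\{[0,n)\}$, the transpositions $(x_a\ x_b)$ are disjoint, and they all fix $x_0$. Let $\sigma$ be their product. Then
\[
\cost(\sigma)\leq 2\sum_{J\in\mathcal J}\ell(J)\leq2\cost(R).
\]

Let $J=[a,b)\in\mathcal J$ and $i\in M(J)$, and let us compute $\sigma Rx_i=\sigma x_{i+1}$. If $i=b-1$, this point is $x_a$. If $i+1\in M(J)$, then $i+1$ is not an endpoint of any interval in $\mathcal J$, and we get $x_{i+1}$. Otherwise $J$ has a child $[i+1,b')$, and we get $x_{b'}$, where $b'$ is the element of $M(J)$ that follows $i$. Thus, $\sigma R$ permutes each set $\{x_i:i\in M(J)\}$ cyclically. Writing each of these cycles as a product of two reflections, we obtain $\sigma R=\sigma'\sigma''$, where $\sigma'$ and $\sigma''$ are involutions of cost at most $\sum_J|M(J)|\ell(J)$. By \eqref{charge}, this sum is at most $3\cost(R)$.
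\end{proof}

\section{The flux and the signature}

For $x,y,z$ in the same orbit, set
\[
\epsilon(y,z;x)=1_{y\leq x}-1_{z\leq x}.
\]
We say that the pair $(y,z)$ \emph{crosses} $x$ if $\epsilon(y,z;x)\neq0$. This happens for exactly $|z-y|$ points $x$. For $U\in G$, the number of pairs $(y,Uy)$ crossing $x$ has integral $\|U\|$, so it is finite almost everywhere. In this notation,
\[
F_k^U(x)=\sum_{y:\,|c_U(y)|\leq2^k}\epsilon(y,Uy;x).
\]

\begin{lemma}\label{flux}
For all $U,V\in G$,
\[
\sum_{k\geq0}\|F_k^{UV}-F_k^U-F_k^V\|_1\leq6(\|U\|+\|V\|).
\]
Hence, $\Phi$ is a homomorphism. It vanishes on the elements of finite order.
\end{lemma}

\begin{proof}
For each $y$, let us group together the contributions of $(y,UVy)$, $(Vy,UVy)$, and $(y,Vy)$ to $F_k^{UV}$, $-F_k^U$, and $-F_k^V$, respectively. Let $m(y)=|c_V(y)|+|c_U(Vy)|$. If $m(y)\leq2^k$, then all three terms are present, and they cancel because
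\[
\epsilon(y,UVy;x)=\epsilon(y,Vy;x)+\epsilon(Vy,UVy;x).
\]
In any case, each term that is present has $\ell^1$ norm at most $2^k$ as a function of $x$. So the left-hand side is at most
\[
\int_X\sum_{k:\,2^k<m(y)}3\cdot2^k\,d\mu(y)\leq6\int_Xm\,d\mu=6(\|U\|+\|V\|).
\]
The last assertion holds because the target of $\Phi$ is torsion-free.
\end{proof}

Let us denote by $[A]$ the class of $1_A$ in $H^1(T,\Z/2)$.

\begin{lemma}\label{signature}
The signature is a well defined homomorphism on $G$. If $\sigma\in G$ is an involution, then $\sgn(\sigma)=[\{x:x<\sigma x\}]$.
\end{lemma}

\begin{proof}
Let $S$ be a Borel family of two-element subsets of orbits, such that each point belongs to finitely many members of $S$. Set $n_S(x)=\#\{s\in S:\min s=x\}$, and let $\langle S\rangle$ be the class of $n_S$ in $H^1(T,\Z/2)$. Clearly, $\langle S\triangle S'\rangle=\langle S\rangle+\langle S'\rangle$.

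\emph{Claim}: $\langle VS\rangle=\langle S\rangle$ for all $V\in G$. Proof: If $(\min s,\min Vs)$ crosses $x$, then $(y,Vy)$ crosses $x$ for some $y\in s$. Thus, the sum
\[
g(x)=\sum_{s\in S}\epsilon(\min s,\min Vs;x)
\]
has finitely many nonzero terms. Since $g-g\circ T^{-1}=n_S-n_{VS}$, the claim follows.

Let $\Inv(U)$ be the family of two-element sets whose order is reversed by $U$. Fix $y$, and suppose that $\{y,z\}\in\Inv(U)$. If $z>\max(y,Uy)$, then $Uz<Uy$, so $(z,Uz)$ crosses $\max(y,Uy)$. This leaves finitely many possibilities for $z$. The case $z<\min(y,Uy)$ is symmetric. Hence, $y$ belongs to finitely many members of $\Inv(U)$, and $\sgn(U)=\langle\Inv(U)\rangle$ is well defined. The claim and the identity
\[
\Inv(UV)=\Inv(V)\,\triangle\,V^{-1}\Inv(U)
\]
show that $\sgn$ is a homomorphism.

An involution $\sigma$ permutes $\Inv(\sigma)$, and the members that it fixes form the family $S_0=\{\{x,\sigma x\}:x<\sigma x\}$. We can thus write $\Inv(\sigma)=S_0\sqcup S_1\sqcup\sigma S_1$. By the claim, $\sgn(\sigma)=\langle S_0\rangle$.
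\end{proof}

\section{Products of involutions}

In this section we prove a finer version of Theorem \ref{mainA} (i), which keeps track of supports.

\begin{theorem}\label{four}
Let $U\in G$ be such that $\Phi(U)=0$. Then $U$ is a product of four involutions of $G$ whose supports are contained in $\supp U$.
\end{theorem}

\begin{proof}
Write $F_k=F_k^U$ and $L_k=\{x:|c_U(x)|>2^k\}$. Observe that
\begin{equation}\label{tails}
\sum_{k\geq0}2^k\mu(L_k)\leq2\|U\|.
\end{equation}
We construct an involution $\tau$ by matching points that $U$ moves in opposite directions. Let $\tau$ be the identity outside $A_0=\supp U$. Suppose that $k\geq1$ and that $\tau$ has been defined outside a set $A_{k-1}$. We extend it as follows.
\begin{enumerate}[(a)]
\item If $x\in A_{k-1}$ lies in the same $k$-block as $Ux$, set $\tau x=x$.
\item For each two adjacent $k$-blocks $I$ and $J$, match the points of $A_{k-1}\cap I\cap U^{-1}J$ with those of $A_{k-1}\cap J\cap U^{-1}I$, in increasing order, until one of the two sets is exhausted. Let $\tau$ exchange matched points.
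\end{enumerate}
Let $A_k\subseteq A_{k-1}$ be the set on which $\tau$ is still undefined. Then $\tau$ preserves $A_{k-1}\setminus A_k$, and for $x$ in this set,
\begin{equation}\label{sameblock}
|\tau x-x|\leq2^{k+3},\quad\text{and }\tau x\text{ and }Ux\text{ lie in the same }k\text{-block}.
\end{equation}

\emph{Claim}: For all $k\geq1$,
\begin{equation}\label{survivors}
2^k\mu(A_k)\leq\|F_k\|_1+4\cdot2^k\mu(L_k).
\end{equation}
Proof: Let $y\in Y_k$. Let $I$ be the $k$-block that ends at $y$, and let $J$ be the next one. Set
\[
P_y^+=I\cap U^{-1}J,\qquad P_y^-=J\cap U^{-1}I,\qquad P_y=P_y^+\cup P_y^-.
\]
A point removed by rule (a) at a stage $j\leq k$ does not belong to $P_y$. If $x$ and $x'$ are matched by rule (b) at a stage $j\leq k$, then $x\in P_y^+$ if and only if $x'\in P_y^-$, because the blocks are nested. After stage $k$, one of $P_y^+$ and $P_y^-$ is disjoint from $A_k$. Therefore,
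\[
|A_k\cap P_y|=\big||P_y^+|-|P_y^-|\big|.
\]
Since $I$ and $J$ have at least $2^k$ points each, a point $x\notin L_k$ belongs to $P_y$ exactly when $(x,Ux)$ crosses $y$. So $F_k(y)=|P_y^+\setminus L_k|-|P_y^-\setminus L_k|$, and
\[
|A_k\cap P_y|\leq|F_k(y)|+|L_k\cap P_y|.
\]
The sets $P_y$ are pairwise disjoint, and by rule (a) they cover $A_k\setminus L_k$. Integrating over $Y_k$, we get
\begin{equation}\label{firstbound}
\mu(A_k)\leq2\mu(L_k)+\int_{Y_k}|F_k|\,d\mu.
\end{equation}

From the definition of $F_k$ we have $F_k-F_k\circ T^{-1}=1_{UL_k}-1_{L_k}$. Hence, for every $x\in I$,
\[
|F_k(y)|\leq|F_k(x)|+|I\cap L_k|+|I\cap UL_k|.
\]
Averaging over $x\in I$ and integrating over $y\in Y_k$ gives
\[
\int_{Y_k}|F_k|\,d\mu\leq2^{-k}\|F_k\|_1+2\mu(L_k).
\]
Together with \eqref{firstbound}, this proves the claim.

By \eqref{tails}, \eqref{survivors}, and the hypothesis,
\begin{equation}\label{summable}
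\sum_k2^k\mu(A_k)<\infty.
\end{equation}
Thus, $\tau$ is defined almost everywhere, and $\tau\in G$ by \eqref{sameblock}. Set $R=U\tau$, which is supported in $\supp U$. By \eqref{sameblock}, if $z\notin A_k$ then $z$ and $Rz$ lie in the same $k$-block. In particular, a $k$-block that does not meet $A_k$ is invariant under $R$. The union of the $k$-blocks that do meet $A_k$ has measure at most $2^{k+2}\mu(A_k)$, which tends to $0$. Hence, almost every $R$-orbit is contained in a block, and so is finite.

For distinct points $x,y$ of an $R$-orbit, set $d(x,y)=2^k$, where $k$ is the least integer such that $x$ and $y$ lie in the same $k$-block. This defines an ultrametric on the orbit, with $|y-x|\leq4d(x,y)$. By \eqref{summable},
\[
\int_Xd(z,Rz)\,d\mu(z)\leq\sum_{k\geq1}2^k\mu(A_{k-1})<\infty.
\]
Let us apply Lemma \ref{chords} to each $R$-orbit, taking its least point as $x_0$ so that the construction is Borel. We obtain $R=\sigma_1\sigma_2\sigma_3$, where the $\sigma_i$ are involutions that preserve the $R$-orbits and satisfy
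\[
\|\sigma_i\|\leq12\int_Xd(z,Rz)\,d\mu(z)<\infty.
\]
Then $U=\sigma_1\sigma_2\sigma_3\tau$ is the desired factorization.
\end{proof}

\begin{remark}
The flux obstruction disappears under any higher moment condition. Suppose that $T$ is ergodic, that $c_U\in L^p$ for some $1<p<\infty$, and that $\int c_U\,d\mu=0$. The function $\lim_kF_k$ is $T$-invariant and has integral $0$, so it vanishes. Therefore $\|F_k\|_1\leq\int_{L_k}|c_U|\,d\mu$, and \eqref{survivors} gives
\[
\sum_{k\geq1}2^{kp}\mu(A_k)\leq5\int_X|c_U|\sum_{k:\,2^k<|c_U|}2^{k(p-1)}\,d\mu<\infty.
\]
Using the ultrametric $d^p$ in place of $d$, we find that $U$ is a product of four involutions with cocycles in $L^p$.
\end{remark}

\section{Normal subgroups}

Given an invariant ideal $\I$, let $\Alt(\I)$ denote the subgroup generated by the elements $U\in G$ such that $U^3=1$ and $\supp U\in\I$. It is a normal subgroup of $G$. It is contained in $D$, since a $3$-cycle is a commutator in $S_3$.

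\begin{theorem}\label{kernel}
For every invariant ideal $\I$,
\[
\Alt(\I)=\{U\in G:\supp U\in\I,\ \theta(U)=0\}.
\]
\end{theorem}

\begin{proof}
The inclusion from left to right is clear, as $\theta$ takes values in an abelian group. For the other inclusion we work in $Q=G/\Alt(\I)$.

\emph{Claim}: If $A\in\I$, then any two involutions $(f\ g)_A$ and $(f'\ g')_A$ have the same image in $Q$. Proof: Apply Lemma \ref{patterns} to $f,g,f',g'$. On each piece $P$, the elements $(f\ g)_P$ and $(f'\ g')_P$ are transpositions in a copy of a symmetric group supported on a set in $\I$. So they differ by a product of $3$-cycles, each of which belongs to $\Alt(\I)$. Taking the product over the pieces proves the claim.

Since $V(f\ g)_AV^{-1}=(Vf\ Vg)_A$ for $V\in G$, the claim shows that the image of $(f\ g)_A$ is central in $Q$.

Given $A\in\I$, choose a finite partition of $A$ into sets $P$ with $P\cap TP=\varnothing$. Let $e(A)\in Q$ be the product of the images of the involutions $(\id\ T)_P$. Passing to common refinements, we see that $e(A)$ does not depend on the partition. It is central, its square is $1$, and
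\[
e(A\triangle B)=e(A)e(B)\qquad(A,B\in\I).
\]
By the claim, the image of any involution of the form $(f\ g)_A$ is $e(A)$.

Let us show that $e(A)=1$ whenever $A\in\I$ and $[A]=0$. Write $1_A=g+g\circ T^{-1}$, with $g\colon X\to\Z/2$. Along an orbit, $g$ changes its value exactly at the points of $A$. Hence, $T_A$ maps $A'=A\cap\{g=1\}$ onto $A''=A\setminus A'$. Since
\[
(\id\ T_A)_{A'}=(\id\ T_A^{-1})_{A''},
\]
we have $e(A')=e(A'')$, and so $e(A)=1$.

Now suppose that $\supp U\in\I$ and $\theta(U)=0$. By Theorem \ref{four}, $U=\sigma_1\sigma_2\sigma_3\sigma_4$, where the $\sigma_i$ are involutions with supports in $\I$. Let $A$ be the symmetric difference of the four sets $\{x:x<\sigma_ix\}$. The image of $U$ in $Q$ is $e(A)$, and $[A]=\sgn(U)=0$ by Lemma \ref{signature}. Thus, $U\in\Alt(\I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
(i) This follows from Lemma \ref{flux} and Theorem \ref{four}.

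(ii) Let $\I$ be the ideal of all measurable sets. By Theorem \ref{kernel},
\[
\ker\theta=\Alt(\I)\subseteq D\subseteq\ker\theta.
\]

(iii) Every class $[A]$ is a finite sum of classes $[P]$ with $P\cap TP=\varnothing$, and $[P]$ is the signature of the involution $(\id\ T)_P$. So $\sgn$ maps $\ker\Phi$ onto $H^1(T,\Z/2)$. It follows that $\theta(G)=\Phi(G)\oplus H^1(T,\Z/2)$. Now use (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
The sets in the statement are clearly normal subgroups of $G$. Conversely, let $H$ be a subgroup of $G$ normalized by $D$. Let $\I$ be the family of sets that can be covered by the supports of finitely many elements of $H$.

The family $\I$ is invariant under $D$. To see that it is invariant under $G$, let $A\in\I$ and $V\in G$, and apply Lemma \ref{patterns} to $\id,V,T,T^2$ on $A$. On each piece $P$, at least three of these maps are distinct. So $VP$ is either $P$ or the image of $P$ under a $3$-cycle, which belongs to $D$. Hence, $VA\in\I$.

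\emph{Claim}: $\Alt(\I)\subseteq H$. Proof: Consider a generator $U=(\id\ U\ U^2)_A$, with $A\in\I$. Partitioning $A$ into finitely many sets, we may assume that $A\subseteq\supp h$ for some $h\in H$, and then, by Lemma \ref{patterns}, that $hA\cap A=\varnothing$. If $u,v\in D$ are supported in $A$, then $hu^{-1}h^{-1}$ commutes with both of them. Therefore,
\begin{equation}\label{double}
[u,v]=[[u,h],v]\in H,
\end{equation}
where $[a,b]=aba^{-1}b^{-1}$.

Apply Lemma \ref{patterns} to the maps $\id,T_A,\ldots,T_A^4,U,U^2$ on $A$, and fix a piece $P$. The first five maps are distinct on $P$, by aperiodicity. Their even permutations belong to $D$ and are supported in $A$. Since a $3$-cycle is a commutator in the alternating group on five letters, \eqref{double} shows that $(\id\ T_A\ T_A^2)_P\in H$. All $3$-cycles are conjugate in an alternating group on five or more letters. So $(\id\ U\ U^2)_P$ is conjugate to $(\id\ T_A\ T_A^2)_P$ by an element of $D$, and thus belongs to $H$. Taking the product over the pieces, we get $U\in H$. This proves the claim.

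Suppose now that $\supp U\in\I$ and that $\theta(U)=\theta(h)$ for some $h\in H$. By Theorem \ref{kernel} and the claim, $Uh^{-1}\in\Alt(\I)\subseteq H$. Hence, $H$ has the required form, with $\Lambda=\theta(H)$.
\end{proof}

\section{The derived $L^1$ full group}\label{secderived}

Let $\Gamma$ be an infinite finitely generated group with word length $|\cdot|$, acting freely on $(X,\mu)$ and preserving $\mu$. The $L^1$ full group $[\Gamma]_1$ of the action consists of the measurable bijections $Ux=\gamma_U(x)x$, where $\gamma_U\colon X\to\Gamma$, such that $\|U\|=\int|\gamma_U|\,d\mu$ is finite. The derived $L^1$ full group is the closure of the commutator subgroup of $[\Gamma]_1$. We need two facts from \cite{LM1}: the group $[\Gamma]_1$ is Polish under the metric $\|UV^{-1}\|$, and the derived $L^1$ full group contains all the involutions of $[\Gamma]_1$.

\begin{proof}[Proof of Theorem \ref{mainC}]
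(i) Let $K$ denote the derived $L^1$ full group. Choose a surjective homomorphism $\phi\colon\Gamma\to\Z$. For $U\in[\Gamma]_1$, let $b_U=\phi\circ\gamma_U$. Then $b_{UV}=b_U\circ V+b_V$, and $|b_U|\leq C|\gamma_U|$ for some constant $C$. Define
\[
\psi_k(U)=\int_{|b_U|\leq2^k}b_U\,d\mu,\qquad s(U)=\sum_{k\geq0}|\psi_k(U)|.
\]
Arguing as in Lemma \ref{flux}, with $m=|b_V|+|b_U\circ V|$, we obtain
\begin{equation}\label{scalar}
\sum_{k\geq0}|\psi_k(UV)-\psi_k(U)-\psi_k(V)|\leq6C(\|U\|+\|V\|).
\end{equation}
So $U\mapsto(\psi_k(U))_k$ defines a homomorphism into the torsion-free abelian group $\mathbb R^{\mathbb N}/\ell^1$. Consequently, $s$ is finite on all products of commutators and elements of finite order. It remains to show that $\{U\in K:s(U)<\infty\}$ is meager in $K$.

Each $\psi_k$ is continuous, since
\[
|\psi_k(U)-\psi_k(V)|\leq2^{k+1}\mu(\{\gamma_U\neq\gamma_V\})\leq2^{k+1}\|UV^{-1}\|.
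\]
Hence, the sets $\{U\in K:s(U)\leq N\}$ are closed. Suppose that one of them contains the ball in $K$ of radius $r>0$ around some $V$. By \eqref{scalar}, for all $W\in K$ with $\|W\|<r$,
\begin{equation}\label{ball}
s(W)\leq s(WV)+s(V)+6C(r+\|V\|)\leq2N+6C(r+\|V\|).
\end{equation}

Choose $\gamma\in\Gamma$ with $\phi(\gamma)=1$. It acts aperiodically. Fix $0<a<1/2$ with $2a|\gamma|<r$. By Rokhlin's lemma, for each $n\geq2$ there is a set $B$ of measure $a/n$ such that $B,\gamma B,\ldots,\gamma^{n-1}B$ are disjoint. Let $W_n$ act as $\gamma$ on the first $n-1$ of these sets, as $\gamma^{1-n}$ on the last one, and trivially elsewhere. Then $W_n$ is a product of two involutions with bounded cocycles, so $W_n\in K$. Also, $\|W_n\|\leq2a|\gamma|<r$. On the other hand,
\[
\psi_k(W_n)=a(n-1)/n\quad\text{whenever }2^k<n-1.
\]
Thus, $s(W_n)\to\infty$, which contradicts \eqref{ball}.

(ii) Since $\overline D$ contains the involutions, the proof of Theorem \ref{mainA} (iii) shows that $\sgn(\overline D)=H^1(T,\Z/2)$. Let us recall why this group is uncountable. It is the cokernel of the continuous endomorphism $\partial g=g+g\circ T^{-1}$ of the Polish group $L^0(X,\Z/2)$. If it were countable, then $\partial$ would have nonmeager range, and so would be open by Pettis's theorem. Rokhlin's lemma provides functions $g_n$ with $\mu(\{g_n=1\})\to1/2$ and $\partial g_n\to0$. By openness, there would exist $g_n'\to0$ with $\partial g_n'=\partial g_n$. Then $g_n+g_n'$ would be constant by ergodicity, which is impossible for large $n$.

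Composing $\sgn$ with a nonzero $\Z/2$-linear functional, we obtain a homomorphism from $\overline D$ onto $\Z/2$. It vanishes on the dense subgroup $D$, so it is not continuous.
\end{proof}

\end{document}
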